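\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PX}{\mathcal{P}(X)}
\newcommand{\sd}{\succeq_{SD}}

\begin{document}

\title{Mean Field Equilibrium: A Simpler Proof of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
Light and Weintraub showed that a discrete-time stochastic game has at most one mean field equilibrium (MFE) when its transitions are ergodic, increase in a player's own state, and decrease in the population state. Their proof compares two sequences of distributions and takes limits by citing a closure theorem for stochastic orders. We prove the same result, under the same hypotheses, by following the mass of one closed set along one sequence. The only outside inputs are the regularity of Borel measures and the portmanteau inequality. The argument also gives their product space and comparative statics theorems, and shows that the convergence requirement in their ergodicity assumption can be dropped.
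\end{quote}

\section{Introduction}

This paper revisits equilibrium uniqueness in stochastic games with many players, each of whom controls a state of her own. In a mean field equilibrium (MFE), a player best responds to a fixed distribution of her rivals' states, and this distribution is reproduced when everyone responds in that way. Equilibria of this kind have been studied in anonymous sequential games \citep{JR} and in industry dynamics \citep{Hop,AJW}. Such a model makes a definite prediction only when its equilibrium is unique.

The main theorem of \citet{LW} gives monotonicity conditions under which this is the case.\footnote{It is their Theorem 1. We use the numbering of the arXiv version of their paper.} Our contribution is a simpler proof of that theorem at full strength. Below we describe what changes and where the ideas come from.

\textbf{Uniqueness.} Given two equilibria, Light and Weintraub start from an ordered pair of distributions, run each under the dynamics of one equilibrium, and show that the two resulting sequences stay ordered. To order the limits they cite \citet{KKO} for the fact that stochastic dominance is closed under weak convergence. That paper develops the stochastic order from the coupling theorem of \citet{Str}. Later work has a similar form. The uniqueness theorem of \citet{Light} for nonlinear Markov chains assumes either the same two-sided closure property or a complete lattice of distributions, and \citet{DLT} compare stationary distributions by an induction on two sequences.

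The closure theorem is the one nonelementary step, and it is needed only because both sequences move. A closed set can gain mass in a weak limit but cannot lose any. This is the right direction for the dominating sequence and the wrong one for the dominated sequence. We therefore start the population \emph{at} one equilibrium and run it under the dynamics of the other. The dominated sequence is then constant, and the portmanteau inequality suffices. The resulting proof has one sequence and one limit, and it cites no theorem about stochastic orders.

The published proof is already short once the closure theorem is granted. We keep its outline, which is to order the two equilibria and conclude that they induce the same dynamics. The gain is that the step it cites is removed, and the complete argument still takes about a dozen lines. We know of no shorter self-contained proof.

The individual devices are not ours. Comparing monotone Markov chains by iteration goes back at least to \citet{Daley}. Iterating a monotone map from a point that it moves upward is the idea of the abstract Gronwall lemma \citep{Rus}, and of upward stability in \citet[Example 2.1]{SS}, although those statements assume that the order is closed. That a compact set generates a closed upper set is in \citet{Nach}. The use of such sets to approximate upper sets from within appears, for instance, in \citet[Proposition 3.4]{HLL}. We prove what we need from these ideas in place.

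\textbf{Extensions and comparative statics.} Light and Weintraub run separate inductions for product state spaces and for comparative statics (their Theorems 2 and 4). Here the first is a special case of the uniqueness theorem, and the second follows from the same two inequalities. We also show that uniqueness of invariant distributions can replace ergodicity. \citet[Theorem 1(ii)]{Light} has a result of this type when the distributions form a complete lattice. We use the continuity and compactness already present in the model instead.

\section{The Model}

We recall the setting of \citet{LW}. All sets and functions are Borel measurable.

\subsection{Stochastic Game Model}

\textit{States.} A player's state lies in a metric space $X$. A population state is an element $s$ of $\PX$, the space of probability measures on $X$ with the weak topology.

\textit{Actions.} In state $x$ a player picks an action $a$ from a nonempty set $\Gamma(x)\subseteq\mathbb{R}^q$.

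\textit{States' dynamics.} Her next state is $w(x,a,s,\zeta)$, where $\zeta$ is an idiosyncratic shock with finitely many values.

\textit{Payoff.} She earns $\pi(x,a,s)$ in the current period and discounts at $\beta\in(0,1)$.

\medskip
The following standing assumption is in force throughout.

\begin{assumption}\label{A1}
The space $X$ is compact, $\pi$ is bounded and continuous, $w$ is continuous, and $\Gamma$ is continuous with compact values.
\end{assumption}

\subsection{Mean Field Equilibrium}

A player who takes $s$ as fixed has the value function
\[
V(x,s)=\max_{a\in\Gamma(x)}\big\{\pi(x,a,s)+\beta\,\mathbb{E}\,V(w(x,a,s,\zeta),s)\big\}.
\]
Let $G(x,s)$ be the set of maximizers. The uniqueness theorem assumes that this set has a single element, which we call $g(x,s)$. The optimal strategy then defines a Markov kernel and an operator on $\PX$:
\[
Q(x,s,B)=\Pr\big(w(x,g(x,s),s,\zeta)\in B\big),\qquad
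M_s\theta(B)=\int_X Q(x,s,B)\,\theta(dx).
\]

\begin{definition}
An MFE is a population state $s$ with $M_s s=s$, together with the strategy $g(\cdot,s)$.
\end{definition}

Since $s$ determines the strategy, we call $s$ itself an MFE.

\section{Main Results}

Section \ref{S:uniq} states the uniqueness theorem and proves it in full. Section \ref{S:comp} turns to comparative statics. The remaining proofs, none of which is needed for Theorem \ref{T1}, are in the Appendix.

\subsection{The Uniqueness of an MFE}\label{S:uniq}

\begin{definition}
The kernel $Q$ is $X$-ergodic if, for every $s$, the operator $M_s$ has exactly one fixed point and $M_s^n\theta$ converges weakly to it for every $\theta\in\PX$.
\end{definition}

Let $\ge$ be a closed partial order on $X$. A set $B$ is an \emph{upper set} if $y\ge x\in B$ implies $y\in B$. We write $\theta_1\sd\theta_2$ if $\int f\,d\theta_1\ge\int f\,d\theta_2$ for every increasing $f$ whose integrals exist. For this it is enough that $\theta_1(B)\ge\theta_2(B)$ for all upper sets $B$.\footnote{If $f$ is increasing and $0\le f\le c$, then each $\{f>u\}$ is an upper set and $\int f\,d\theta=\int_0^c\theta(\{f>u\})\,du$. Adding constants and truncating gives the general case.}

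The model also comes with a binary relation $\succeq$ on $\PX$ such that $\pi$ and $w$ take the same values at $r$ and at $s$ whenever $r\succeq s$ and $s\succeq r$. In that case the player solves the same problem at $r$ as at $s$, so $M_r=M_s$. The relation is \emph{complete} if any two population states are comparable. It \emph{agrees with} $\sd$ if $s\sd r$ implies $s\succeq r$. It need not be transitive or continuous.

Finally, $Q$ is \emph{increasing in $x$} if $y\ge x$ implies $Q(y,s,\cdot)\sd Q(x,s,\cdot)$ for all $s$. It is \emph{decreasing in $s$} if $r\succeq s$ implies $Q(x,s,\cdot)\sd Q(x,r,\cdot)$ for all $x$.

\begin{assumption}\label{A2}
(i) The kernel $Q$ is $X$-ergodic, increasing in $x$, and decreasing in $s$.

(ii) The relation $\succeq$ agrees with $\sd$.

(iii) The correspondence $G$ is single-valued.
\end{assumption}

We use two textbook facts about probability measures on a metric space \citep[Theorems 1.1 and 2.1]{Bil}. Neither involves an order.

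\medskip
\textit{Regularity.} For every Borel set $B$, $\theta(B)=\sup\{\theta(K):K\subseteq B,\ K\text{ closed}\}$.

\textit{Portmanteau inequality.} If $\theta_n\to\theta$ weakly and $C$ is closed, then $\limsup_n\theta_n(C)\le\theta(C)$.
\medskip

To see the idea, let $r\succeq s$ be equilibria, and let a population distributed as $r$ behave as if the population state were $s$. It faces weaker competition than before, so it never falls below $r$. It also converges to $s$. Hence $s$ is at least as high as $r$.

\begin{theorem}[Light and Weintraub]\label{T1}
If Assumption \ref{A2} holds and $\succeq$ is complete, there is at most one MFE.
\end{theorem}

\begin{proof}
Let $r$ and $s$ be MFEs. By completeness we may assume $r\succeq s$. Put $Pf(x)=\int f(y)\,Q(x,s,dy)$, and let $f$ be bounded and increasing. Then so is $Pf$, because $Q$ is increasing in $x$. Because $r$ is an MFE and $Q$ is decreasing in $s$,
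\begin{equation}\label{E1}
\int f\,dr=\iint f(y)\,Q(x,r,dy)\,r(dx)\le\int Pf\,dr .
\end{equation}

Let $B$ be an upper set and let $K\subseteq B$ be closed, hence compact. The upper set $C=\{y: y\ge x\text{ for some }x\in K\}$ lies between $K$ and $B$. It is closed: if $y_n\to y$ and $y_n\ge x_n\in K$, then $y\ge x$ for any limit point $x\in K$ of $(x_n)$. Applying \eqref{E1} to $1_C,P1_C,\dots,P^{n-1}1_C$ gives $r(C)\le\int P^n1_C\,dr=M_s^nr(C)$. By ergodicity $M_s^nr\to s$, so the portmanteau inequality yields
\begin{equation}\label{E2}
r(K)\le r(C)\le\limsup_n M_s^nr(C)\le s(C)\le s(B).
\end{equation}
By regularity $r(B)\le s(B)$. Thus $s\sd r$.

Agreement now gives $s\succeq r$, so $M_r=M_s$. Both $r$ and $s$ are therefore fixed points of $M_s$, which has only one.
\end{proof}

Completeness served only to compare $r$ with $s$. Without it, the proof shows that distinct MFEs are incomparable under $\succeq$, which contains Corollary 1 of \citet{LW}.

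In applications, $r\succeq s$ usually means $H(r)\ge H(s)$ for a continuous aggregator $H$ that is increasing with respect to $\sd$. Then no sets are needed at all. Iterating \eqref{E1} gives $M_s^nr\sd r$, so $H(r)\le H(M_s^nr)\to H(s)$, and this replaces the second paragraph of the proof.

Next let $X=X_1\times X_2$ carry the product of two closed partial orders. Say that $Q$ is \emph{monotone in the first coordinate} if, for every bounded $f$ that increases in its first argument, $\int f(y)\,Q((x_1,x_2),s,dy)$ increases in $x_1$ and decreases in $s$. The following is Theorem 2 of \citet{LW}. The case of the second coordinate is symmetric.

\begin{corollary}\label{C1}
Theorem \ref{T1} remains true on $X_1\times X_2$ if the two monotonicity conditions in Assumption \ref{A2}(i) are replaced by monotonicity in the first coordinate.
\end{corollary}

The bound $r(C)\le M_s^nr(C)$ survives averaging over $n$. This allows a weaker hypothesis than ergodicity, one that admits periodic chains.

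\begin{corollary}\label{C2}
Theorem \ref{T1} remains true if $X$-ergodicity is replaced by the condition that each $M_s$ has exactly one fixed point.
\end{corollary}

\subsection{Comparative Statics}\label{S:comp}

Let the model depend on a parameter $e$ in a partially ordered set $(I,\succeq_I)$, with the same relation $\succeq$ for every $e$. Call $Q$ \emph{increasing in $e$} if $e_2\succeq_I e_1$ implies $Q(x,s,e_2,\cdot)\sd Q(x,s,e_1,\cdot)$ for all $x$ and $s$. Inequalities \eqref{E1} and \eqref{E2} also give Theorem 4 of \citet{LW}.

\begin{theorem}[Light and Weintraub]\label{T2}
Let the hypotheses of Theorem \ref{T1} hold for every $e$, and let $Q$ be increasing in $e$. If $e_2\succeq_I e_1$ and $s(e_1)$, $s(e_2)$ are the corresponding MFEs, then $s(e_2)\succeq s(e_1)$.
\end{theorem}

\section{Conclusions}

The uniqueness theorem of Light and Weintraub needs no theory of stochastic orders. When one equilibrium is run under the dynamics of the other, the comparison reduces to a one-sided bound on the mass of a closed set, and weak limits preserve such bounds. Since the hypotheses are unchanged, the proof can replace the original one wherever the theorem is applied.

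\appendix

\section{Appendix: Proofs}

\subsection{Uniqueness: Proofs of Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}]
Write $y\ge' x$ if $y_1\ge x_1$ and $y_2=x_2$. This is a closed partial order, and its increasing functions are exactly those that increase in the first argument. So $Q$ is increasing in $x$ and decreasing in $s$ for the order $\ge'$. Every function that is increasing for the product order is increasing for $\ge'$. Hence stochastic dominance for $\ge'$ implies $\sd$, which implies $\succeq$. Theorem \ref{T1} therefore applies to $(X,\ge')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We use the Krylov--Bogolyubov averaging argument, with the notation of the proof of Theorem \ref{T1}.

The maximum theorem says that maximizing a continuous function over a continuous correspondence with nonempty compact values gives a continuous value and an upper hemicontinuous set of maximizers \citep[Theorem 17.31]{AB}. So for fixed $s$ the Bellman operator, which is a contraction, preserves continuity, and $V(\cdot,s)$ is continuous. The single-valued maximizer $g(\cdot,s)$ is then continuous too. Hence $Pf$ is continuous whenever $f$ is.

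Let $\theta_n=\frac1n\sum_{k=0}^{n-1}M_s^kr$. Since $X$ is a compact metric space, so is $\PX$ \citep[Theorem 15.11]{AB}, and a subsequence $\theta_{n_j}$ converges weakly to some $\theta$. For every continuous $f$,
\[
\int(Pf-f)\,d\theta=\lim_j\frac1{n_j}\int(P^{n_j}f-f)\,dr=0 .
\]
Thus $M_s\theta=\theta$, and so $\theta=s$. Averaging the bounds $r(C)\le M_s^kr(C)$ gives $r(C)\le\theta_{n_j}(C)$. Hence \eqref{E2} holds with $\theta_{n_j}$ in place of $M_s^nr$. No other step of the proof used convergence.
\end{proof}

\subsection{Comparative Statics: Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $r=s(e_1)$ and $s=s(e_2)$. By completeness, either $s\succeq r$, which is the claim, or $r\succeq s$. In the second case, for every $x$,
\[
Q(x,s,e_2,\cdot)\sd Q(x,s,e_1,\cdot)\sd Q(x,r,e_1,\cdot).
\]
Since $r$ is invariant for $Q(\cdot,r,e_1,\cdot)$, inequality \eqref{E1} holds when $P$ is defined by the kernel $Q(\cdot,s,e_2,\cdot)$. This kernel is increasing in $x$ and ergodic, with invariant distribution $s$. The second paragraph of the proof of Theorem \ref{T1} therefore gives $s\sd r$, and agreement gives $s\succeq r$.
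\end{proof}

\end{document}
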